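\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\Area}{\mathrm{Area}}

\begin{document}
\title[An elementary obstruction to quasi-minimal fibrations]{An Elementary Obstruction to Quasi-Minimal Fibrations of Hyperbolic 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Hass's theorem that some hyperbolic surface bundles have no fibration by approximately minimal surfaces. The proof uses no minimal surface theory, and it shows that the hypothesis on mean curvature can be dropped.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
By a theorem of Thurston, the mapping torus of a pseudo-Anosov map of a closed surface is a hyperbolic 3-manifold. By a theorem of Sullivan \cite{Sullivan}, it also carries a Riemannian metric that makes all of its fibers minimal. Hass \cite{Hass}, in work that grew out of conversations with Thurston, found bundles in which no metric does both, even approximately. The purpose of this note is to give a simpler proof of that result.

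We first recall Hass's definitions. Surfaces are smooth and need not be connected, and a \emph{fibration} of a closed 3-manifold is a smooth submersion onto $S^1=\RR/\ZZ$. For a compact surface $X$ in a Riemannian 3-manifold $M$, write $\mathcal I_X$ for the infimum of the areas of the surfaces in $M$ that have the same boundary as $X$ and are homologous to $X$ rel boundary. Given $\mu\ge 0$ and $\lambda\ge 1$, one calls a surface $F\subset M$ \emph{$(\mu,\lambda)$-quasi-area-minimizing} when
\begin{enumerate}
\item its mean curvature is at most $\mu$ in absolute value, and
\item $\Area(X)\le\lambda\,\mathcal I_X$ whenever $X$ is a compact subsurface of $F$.
\end{enumerate}

\begin{theorem}\label{main}
Let $\lambda\ge 1$ and $g\ge 2$. There are infinitely many closed hyperbolic 3-manifolds $M$, each a genus-$g$ surface bundle over $S^1$, such that every fibration of $M$ has a fiber that violates condition \textup{(2)}. In particular, there is no $\mu$ for which $M$ has a fibration by $(\mu,\lambda)$-quasi-area-minimizing surfaces.
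\end{theorem}

The last assertion, for $\mu<1$, is \cite[Theorem 1.1]{Hass}. The proof is completed in Section~\ref{sec:proof}. As in \cite{Hass}, the minimal case follows.

\begin{corollary}\label{minimal}
For each $g\ge2$, some hyperbolic genus-$g$ surface bundle over $S^1$ has no fibration by minimal surfaces.
\end{corollary}

\begin{proof}
If all fibers are minimal, their unit normal field has divergence zero. The dual 2-form is then closed, has norm one, and restricts to the area form on each fiber. By Stokes' theorem the fibers satisfy (2) with $\lambda=1$ (see \cite{Sullivan}). Now apply Theorem~\ref{main}.
\end{proof}

The obstruction is a null-homologous solid torus whose boundary has a long, roughly Euclidean collar. On the solid torus a fibration is a real-valued function without critical points, so one of its level sets runs the whole length of the collar. Cut this level set along a cross-sectional torus. Let $L$ be the length of the cut and $A$ the area on the inner side of it. Up to constant factors, condition (2) gives both $A\le 1$ and $A\le L^2$, while the coarea formula gives $A'\ge L$. So $\sqrt A$ is bounded and grows at a definite rate, and this limits the length of the collar.

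Several of the ingredients are due to Hass: the use of high powers of a Dehn twist to build examples, the comparison of a fiber with a piece of a torus, and the use of the coarea formula. His argument treats a cut differently according to whether it is long or short. Short cuts are handled with incompressibility and horosphere barriers, which require $\mu<1$. He also identifies a piece of a fiber as a disk or annulus and transfers its quasi-minimality to a cusped limit, using area-minimizing surfaces and the monotonicity formula. None of these steps is needed here, because the inequality $A\le L^2$ handles all cuts at once and survives a bilipschitz change of metric. The resulting differential inequality is the classical one behind lower density bounds in geometric measure theory, which go back to De Giorgi (see \cite{Maggi}), with parallel tori in place of concentric spheres.

Other proofs are known in the minimal case. Hass notes a shortcut through curvature estimates. Huang and Wang \cite{HuangWang} gave an explicit obstruction to minimal fibrations in terms of the complex length of a short geodesic. Farre and Vargas Pallete \cite{FarreVargasPallete} adapted Hass's method to least area surfaces in Margulis tubes, and Mazet and Rosenberg \cite{MazetRosenberg} treated stable minimal surfaces in such tubes. All of these arguments use the vanishing of the mean curvature.

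\section{Surfaces in collars}\label{sec:collars}

Let $T=\RR^2/\ZZ^2$ be the unit square torus. Give $T\times\RR$ the Euclidean product metric, and put $T_s=T\times\{s\}$. We write $|\cdot|$ for Euclidean length or area, and reserve $\Area$ for area in $M$. The following isoperimetric inequality is proved by the projection argument of Loomis and Whitney \cite{LoomisWhitney}.

\begin{lemma}\label{torus}
Let $\Gamma\subset T$ be a finite union of smooth closed curves of total length $L$. If $T\setminus\Gamma$ is the disjoint union of two open sets, then one of them has area at most $\min(1,L^2)$.
\end{lemma}

\begin{proof}
Since $|T|=1$, we may assume $L<1$. The projections $P$ and $Q$ of $\Gamma$ to the two circle factors have length at most $L$, so neither is a whole circle. The complement of $P\times Q$ is therefore a union of horizontal and vertical circles, with at least one of each kind. It is connected and misses $\Gamma$, so it lies in one of the two open sets. The other lies in $P\times Q$, whose area is at most $L^2$.
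\end{proof}

Two Riemannian metrics are \emph{$K$-bilipschitz} if the lengths they assign to each tangent vector differ by a factor of at most $K$. Areas then differ by a factor of at most $K^2$. Let $V$ be a solid torus in a Riemannian 3-manifold $M$. A \emph{$K$-collar of length $n$} for $V$ is a smoothly embedded copy of $T\times[0,n]$ in $V$, with $T_n=\partial V$, on which some constant multiple of the metric of $M$ is $K$-bilipschitz to the Euclidean metric.

\begin{lemma}\label{collar}
Suppose that $V\subset M$ has a $K$-collar of length $n$, and let $u:V\to\RR$ be a smooth function without critical points. If $\Area(X)\le\lambda\,\mathcal I_X$ for every compact subsurface $X$ of a level set of $u$, then $n\le 2K^4\lambda$.
\end{lemma}

\begin{proof}
The hypotheses are unchanged by scaling, so we may assume that the metric of $M$ is itself $K$-bilipschitz to the Euclidean metric on the collar. Add a constant to $u$ so that it vanishes at some point of $T_0$, and let $Z=u^{-1}(0)$.

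For $0<s<n$ let $V_s=V\setminus(T\times(s,n])$, a compact manifold that contains $T_0$ and has boundary $T_s$. Since $u$ has no critical points, its maximum and minimum over $V_s$ are attained on $T_s$. The value $0$ lies between them and $T_s$ is connected, so $Z$ meets $T_s$. By Sard's theorem the intersection is transverse for almost every $s$, and it then has length $L(s)=|Z\cap T_s|>0$.

Fix such an $s$. The compact surface $X_s=Z\cap V_s$ is homologous rel boundary to each of the two surfaces $E_\pm=T_s\cap\{\pm u\ge0\}$, suitably oriented, because $X_s\cup E_\pm$ is the boundary of the region $V_s\cap\{\pm u\ge0\}$. Lemma~\ref{torus} gives
$$
\mathcal I_{X_s}\le K^2\min(|E_+|,|E_-|)\le K^2\min(1,L(s)^2).
$$
Put $B(s)=\int_0^sL(t)\,dt$ and $\Lambda=K^4\lambda$. By the coarea formula and the hypothesis,
$$
B(s)\le |Z\cap(T\times[0,s])|\le K^2\,\Area(X_s)\le K^2\lambda\,\mathcal I_{X_s}\le\Lambda\min(1,L(s)^2).
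$$
This holds for almost every $s$, so $B(n)\le\Lambda$. Moreover $B$ is absolutely continuous, it is positive on $(0,n]$, and almost everywhere
$$
\bigl(\sqrt B\bigr)'=\frac{L}{2\sqrt B}\ge\frac1{2\sqrt\Lambda}.
$$
Integrating gives $n/(2\sqrt\Lambda)\le\sqrt{B(n)}\le\sqrt\Lambda$, that is, $n\le2\Lambda$.
\end{proof}

\section{Bundles with long collars}\label{sec:bundles}

The examples are built as in \cite[Section 3]{Hass}, by a construction that appears earlier in work of Long and Morton \cite{LongMorton}. We twist along a separating curve, which lets us treat all fibrations of the resulting manifold together.

Let $S$ be a closed oriented surface of genus $g\ge2$ and $\phi$ an orientation-preserving pseudo-Anosov map of $S$. Such maps exist for every $g\ge2$ \cite{Penner}. Regard $S$ as a fiber of the mapping torus $M_\phi$, and let $c\subset S$ be an essential simple closed curve. On the boundary of a tubular neighborhood of $c$, let $m$ be a meridian and $\ell$ a longitude lying in $S$. We use three standard facts.

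\begin{itemize}
\item[(a)] The manifold $W=M_\phi\setminus c$ has a complete hyperbolic metric of finite volume, with one cusp. This is a case of Thurston's hyperbolization theorem for Haken manifolds; see \cite[Lemma 1.1 and Theorem 1.2]{LongMorton}.

\item[(b)] The Dehn filling $M_j$ of $W$ along the slope $m+j\ell$ is a bundle over $S^1$ with fiber $S$. Its monodromy is $\phi$ composed with the $j$th power of a Dehn twist along $c$ \cite{LongMorton, Stallings}.

\item[(c)] Let $W_0\subset W$ be the compact part bounded by an embedded horotorus, and view $M_j$ as $W_0$ with a solid torus attached. For all large $j$, the manifold $M_j$ has a hyperbolic metric that is $2$-bilipschitz on $W_0$ to the metric of $W$, and it contains a closed geodesic whose length tends to zero as $j\to\infty$. This is Thurston's Dehn Surgery Theorem \cite[Chapter 5]{Thurston}, \cite[Chapter E]{BenedettiPetronio}.
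\end{itemize}

\begin{lemma}\label{bundles}
For each $g\ge2$ there is a constant $K\ge 1$ with the following property. For every $n\ge1$, infinitely many closed hyperbolic genus-$g$ surface bundles over $S^1$ contain a solid torus that has a null-homologous core and a $K$-collar of length $n$.
\end{lemma}

\begin{proof}
Choose the essential curve $c$ to be separating in $S$, as is possible since $g\ge2$. The cusp of $W$ can be written as $T\times[1,\infty)$ with the metric
$$
h=\frac{q+dz^2}{z^2},
$$
where $q$ is a translation-invariant metric on $T$. Choose $k$ so that $q+dz^2$ is $k$-bilipschitz to the Euclidean metric, and set $K=4k$. On $T\times[n,2n]$ we have $1/2\le n/z\le1$, so $n^2h$ is $2k$-bilipschitz to the Euclidean metric there.

Apply (c) to $W_0=W\setminus(T\times(2n,\infty))$. For large $j$, let $V\subset M_j$ be the union of $T\times[n,2n]$ and the attached solid torus. Then $V$ is a solid torus, and the coordinate $s=2n-z$ gives it a $K$-collar of length $n$.

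The curve $\ell$ and the meridian $m+j\ell$ of $V$ form a basis of $H_1(\partial V)$, so $\ell$ is homotopic to the core of $V$. Since $c$ separates $S$, the parallel curve $\ell$ bounds a subsurface of $S\setminus c\subset W$. As $W$ retracts to $W_0\subset M_j$, it follows that $\ell$ is null-homologous in $M_j$. Finally, the $M_j$ are genus-$g$ bundles by (b), and infinitely many of them are distinct because the lengths of their shortest geodesics tend to zero.
\end{proof}

\section{Ruling out quasi-area-minimizing fibrations}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $K$ from Lemma~\ref{bundles} and fix $n>2K^4\lambda$. Let $M$ be any of the bundles that the lemma provides, and $V\subset M$ its solid torus. Let $f:M\to\RR/\ZZ$ be any fibration. The homomorphism $f_*:\pi_1(M)\to\ZZ$ factors through $H_1(M)$, so it vanishes on $\pi_1(V)$. Hence $f|_V$ lifts to a function $u:V\to\RR$. This function has no critical points, and each of its level sets lies in a fiber of $f$. If every fiber satisfied (2), Lemma~\ref{collar} would give $n\le2K^4\lambda$, contrary to the choice of $n$.
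\end{proof}

\noindent
{\bf Remark.} Given $\kappa\ge1$, take $n>2(\kappa K)^4\lambda$ instead. The conclusion then holds for every metric on $M$ that is $\kappa$-bilipschitz to the hyperbolic one, with no condition on its curvature. The proof also applies to a topological fibration with smooth fibers. Indeed, Lemma~\ref{collar} uses only that $u$ is continuous, has smooth level sets, and has no local extremum in the interior of $V$, the last of which forces $u$ to change sign across $Z$.

\section{Questions}

The argument says nothing about bundles without a long collar, and it leaves the following questions unanswered.
\begin{enumerate}
\item Given $g$ and $\lambda$, does the conclusion of Theorem~\ref{main} hold for every hyperbolic genus-$g$ bundle with a sufficiently short geodesic? Our constant $K$ depends on the shape of the tori around that geodesic.
\item Does Corollary~\ref{minimal} extend to all closed fibered hyperbolic 3-manifolds? This is the long-standing problem recorded in \cite{Hass, HuangWang}.
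\end{enumerate}

\end{document}
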